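\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{con}[theo]{Conjecture}
\newtheorem{obs}[theo]{Observation}
\newtheorem{cor}[theo]{Corollary}

\title{A short disproof of the $S_{10}$- and the $S_{12}$-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $H$-coloring of a cubic graph $G$ assigns edges of $H$ to the edges of $G$ so that the three edges at any vertex of $G$ receive the three edges at some vertex of $H$. Wolf [A counterexample to the $S_{10}$- and the $S_{12}$-Conjecture, arXiv:2509.14184] found a cubic graph on 24 vertices that has a perfect matching but no coloring by the Sylvester graph $S_{10}$, which refutes two conjectures of Mkrtchyan and of Hakobyan and Mkrtchyan. We give a shorter proof of his theorem for the same graph. Instead of analyzing even circuits of the Petersen graph, it follows the consequences of the color of one edge until a triangle is left with only two colors.
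\end{abstract}

{\bf Math. Subj. Class.:} 05C15, 05C70.

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. The \emph{star} of a vertex is the set of edges incident with it. Given graphs $G$ and $H$, a proper edge-coloring $f\colon E(G)\to E(H)$ is an \emph{$H$-coloring} of $G$ if it maps every star of $G$ onto a star of $H$. We write $H\prec G$ when $G$ has such a coloring.

The notion goes back to Jaeger \cite{Jaeger}, who conjectured that the Petersen graph $P$ colors all bridgeless cubic graphs. Counterexamples were found in 2026, see \cite{Putman,GJMMMU}. Two analogues were proposed for graphs that may have bridges. They concern the graph $S_{10}$ of Figure~\ref{fig} and the graph $S_{12}$ that arises from it by expanding the vertex $w$ to a triangle.

\begin{con}[$S_{10}$-Conjecture, Mkrtchyan \cite{Mk}]\label{con:10}
Every cubic graph $G$ satisfies $S_{10}\prec G$.
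\end{con}

\begin{con}[$S_{12}$-Conjecture, Hakobyan and Mkrtchyan \cite{HM19}]\label{con:12}
Every cubic graph $G$ that has a perfect matching satisfies $S_{12}\prec G$.
\end{con}

Approximate versions of these statements are proved in \cite{HM18,FM}. The conjectures themselves were refuted by Wolf \cite{Wolf} with a single graph $G^*$, and we know of no proof other than his. He considers all edges of $G^*$ that are mapped to parallel edges of $S_{10}$. He shows that they form even circuits, uses the bridges to locate these circuits, and finds a $6$- or an $8$-circuit inside a copy of $P$ minus a vertex. From the possible positions of this circuit he deduces that the whole copy is mapped into one branch of $S_{10}$. A case analysis on the rest of $G^*$ completes his proof.

In this note we show that one edge of that circuit is enough. The circuit never has to be found, and the first half of the proof becomes a single application of a local rule (Claim~1). The second half is a condensed form of Wolf's case analysis, arranged to end in a $2$-edge-coloring of a triangle. The graph, the use of the facts in Observation~\ref{obs}, and the plan of confining colors to one branch are all taken from \cite{Wolf}. The only result we use without proof is that $P$ is not $3$-edge-colorable \cite{Petersen}.

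\section{Notation and preliminary results}

The graph $S_{10}$ consists of a vertex $w$ and three \emph{branches}. For $i\in\{1,2,3\}$, branch $i$ has vertices $x_i,y_i,z_i$, edges $a_i=wz_i$, $b_i=z_ix_i$, $b_i'=z_iy_i$, and two parallel edges $c_i,c_i'$ joining $x_i$ and $y_i$. A branch together with $w$ is a copy of the graph known as $S_4$. We call the edges of $S_{10}$ \emph{colors}; the $a_i$ are the \emph{$a$-colors}, and the $c_i,c_i'$ are the \emph{$c$-colors}. The stars of $S_{10}$ are
\begin{equation}\label{stars}
\{a_1,a_2,a_3\},\qquad \{a_i,b_i,b_i'\},\qquad \{b_i,c_i,c_i'\},\qquad \{b_i',c_i,c_i'\}.
\end{equation}
In an $S_{10}$-coloring, a vertex \emph{sees} the set of colors on its edges, and this set is one of those in \eqref{stars}.

The following facts are standard; for (i) see \cite{HM18}. We include their proofs.

\begin{obs}\label{obs}
Let $f$ be an $S_{10}$-coloring of a cubic graph $G$.
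\begin{itemize}
\item[(i)] Every bridge of $G$ has an $a$-color.
\item[(ii)] If a subgraph $Q$ of $G$ is isomorphic to $P$ minus a vertex, then some edge of $Q$ has a $c$-color.
\end{itemize}
\end{obs}

\begin{proof}
(i) Any other color lies on a circuit $C$ of $S_{10}$. Every star contains zero or two edges of $C$, so $f^{-1}(E(C))$ is a union of disjoint circuits and contains no bridge.

(ii) Without its $c$-colors, $S_{10}$ is a tree of maximum degree $3$ and hence is $3$-edge-colorable. If $Q$ has no $c$-color, composing with $f$ gives a $3$-edge-coloring of $Q$. As $Q$ has $9$ vertices and $12$ edges, each of the three classes has four edges and misses exactly one vertex. So the three vertices of degree $2$ miss different classes, and the $3$-edge-coloring extends to $P$, which is impossible.
\end{proof}

\section{Wolf's graph has no $S_{10}$-coloring}

Let $Q$ consist of a hexagon $h_1h_2\dots h_6$ and three vertices $v_1,v_2,v_3$, where $v_j$ is adjacent to $h_j$ and $h_{j+3}$. Subscripts of $h$ are read modulo $6$ and those of $v$ modulo $3$. Joining a new vertex $u$ to $v_1,v_2,v_3$ would give $P$. Instead, join $u$ to them by the paths
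\[
us_1v_1,\qquad us_2v_2,\qquad ut_1t_2v_3,
\]
and add a vertex $t_3$ adjacent to $t_1$ and $t_2$. Finally, identify each of $s_1,s_2,t_3$ with the vertex of degree $1$ in its own copy of $S_4$. The result is the cubic graph $G^*$ of \cite{Wolf}, see Figure~\ref{fig}. Each of $s_1,s_2,t_3$ is incident with a bridge. These three bridges, one parallel edge from each copy of $S_4$, and the edges $ut_1$, $t_2v_3$, $v_1h_1$, $v_2h_2$, $h_3h_4$, $h_5h_6$ form a perfect matching.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8,font=\scriptsize,
  dot/.style={circle,fill,inner sep=1.3pt},
  blk/.style={rectangle,draw,fill=gray!30,inner sep=3pt}]
\begin{scope}[shift={(-4.1,0.4)}]
\node[dot,label=below:$w$] (w) at (0,0) {};
\foreach \i/\p in {1/-2.1,2/0,3/2.1}{
  \node[dot] (z\i) at (\p,1.3) {};
  \node[dot] (x\i) at (\p-0.6,2.5) {};
  \node[dot] (y\i) at (\p+0.6,2.5) {};
  \draw (w)--(z\i);
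  \draw (z\i)--node[left]{$b_{\i}$}(x\i);
  \draw (z\i)--node[right]{$b'_{\i}$}(y\i);
  \draw (x\i) to[bend left=50] node[above]{$c_{\i}$} (y\i);
  \draw (x\i)--node[below,inner sep=1pt]{$c'_{\i}$}(y\i);
}
\node at (-1.3,0.45) {$a_1$};
\node at (0.3,0.8) {$a_2$};
\node at (1.3,0.45) {$a_3$};
\end{scope}
\foreach \i/\p in {2/1.2,3/2.4,4/3.6,5/4.8}
  \node[dot,label=below:$h_{\i}$] (h\i) at (\p,0) {};
\node[dot,label=left:$h_1$] (h1) at (0,0) {};
\node[dot,label=right:$h_6$] (h6) at (6,0) {};
\draw (h1)--(h2)--(h3)--(h4)--(h5)--(h6);
\draw (h1) to[bend right=45] (h6);
\node[dot,label=left:$v_1$] (v1) at (0.6,1.3) {};
\node[dot,label=above right:$v_2$] (v2) at (3,1.3) {};
\node[dot,label=right:$v_3$] (v3) at (5.4,1.3) {};
\draw (h1)--(v1)--(h4) (h2)--(v2)--(h5) (h3)--(v3)--(h6);
\node[dot,label=above:$s_1$] (s1) at (0.6,2.6) {};
\node[dot,label=left:$s_2$] (s2) at (3,2.6) {};
\node[dot,label=left:$t_2$] (t2) at (5.4,2.2) {};
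\node[dot,label=above:$t_1$] (t1) at (5.4,3.0) {};
\node[dot,label=above:$t_3$] (t3) at (6.1,2.6) {};
\node[dot,label=above:$u$] (u) at (3,4) {};
\node[blk] (k1) at (-0.2,2.6) {};
\node[blk] (k2) at (3.8,2.6) {};
\node[blk] (k3) at (6.9,2.6) {};
\draw (v1)--(s1)--(u)--(s2)--(v2) (u)--(t1)--(t2)--(v3) (t1)--(t3)--(t2);
\draw (s1)--(k1) (s2)--(k2) (t3)--(k3);
\end{tikzpicture}
\caption{The graphs $S_{10}$ (left) and $G^*$ (right). Each square stands for a triangle with one doubled edge.}
\label{fig}
\end{figure}

\begin{theo}[Wolf \cite{Wolf}]\label{thm}
The graph $G^*$ has no $S_{10}$-coloring.
\end{theo}

\begin{proof}
Let $f$ be such a coloring. By Observation~\ref{obs}(ii), some edge of $Q$ has a $c$-color. This edge has an end on the hexagon, and by \eqref{stars} that end has two edges with $c$-colors. Hence some hexagon edge $h_kh_{k+1}$ has a $c$-color, and by the symmetry of $S_{10}$ we may take it to be $c_1$. Call the five colors of branch $1$, and the edges that carry them, \emph{red}.

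\medskip\noindent
\textbf{Claim 1.} All edges at $v_1$, $v_2$ and $v_3$ are red.

\smallskip\noindent
\emph{Proof of Claim 1.} The only star that mixes red and other colors is $\{a_1,a_2,a_3\}$. So a vertex that sees two red colors, or a red color other than $a_1$, has only red edges. The four edges adjacent to $h_kh_{k+1}$ have colors in $\{b_1,b_1',c_1'\}$, so their other ends $v_k,v_{k+1},h_{k-1},h_{k+2}$ have only red edges. Now $v_{k+2}$, being adjacent to $h_{k-1}$ and $h_{k+2}$, has two red edges and therefore three. \hfill$\blacksquare$

\medskip
Put $A=\{a_2,a_3\}$ and $B=\{b_1,b_1'\}$. The two stars containing $a_1$ are $A\cup\{a_1\}$ and $B\cup\{a_1\}$.

\medskip\noindent
\textbf{Claim 2.} $f(ut_1)=a_1$.

\smallskip\noindent
\emph{Proof of Claim 2.} For $j\in\{1,2\}$, the vertex $s_j$ sees a red color on $s_jv_j$ and, by Observation~\ref{obs}(i), an $a$-color on its bridge. So it sees either $A\cup\{a_1\}$ with $a_1$ on $s_jv_j$, or $B\cup\{a_1\}$ with $a_1$ on the bridge. Thus $f(us_1),f(us_2)\in A\cup B$, and the third color of any star with two colors from $A\cup B$ is $a_1$. \hfill$\blacksquare$

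\medskip
By Claim~2, the pair of colors on $t_1t_2$ and $t_1t_3$ is $A$ or $B$. If it is $A$, then $t_2$ sees $A\cup\{a_1\}$ with $a_1$ on the red edge $t_2v_3$, so $f(t_2t_3)\in A$. If it is $B$, then $t_3$ sees $B\cup\{a_1\}$ with $a_1$ on its bridge, so $f(t_2t_3)\in B$. Either way the triangle $t_1t_2t_3$ is properly edge-colored with two colors, a contradiction.
\end{proof}

\begin{cor}[Wolf \cite{Wolf}]
Conjectures~\ref{con:10} and~\ref{con:12} are false.
\end{cor}

\begin{proof}
The graph $G^*$ is cubic and has a perfect matching, so by Theorem~\ref{thm} it remains to exclude an $S_{12}$-coloring of $G^*$. Map each edge of the central triangle of $S_{12}$ to the bridge $a_i$ not adjacent to it, and every other edge to itself. This is an $S_{10}$-coloring of $S_{12}$. Composed with an $S_{12}$-coloring of $G^*$, it would give an $S_{10}$-coloring of $G^*$.
\end{proof}

\end{document}
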